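\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand{\ra}[1]{\overrightarrow{#1}}
\newcommand{\la}[1]{\overleftarrow{#1}}

\title{A short proof of the structure theorem\\ for Ammann A2 tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Durand, Shen and Vereshchagin classified the Ammann A2 tilings of convex
sets. In particular, they proved that an A2 tiling of the plane consists of
one, two or four infinite supertiles related by reflections. We give a short
self-contained proof of their classification. It rests on one observation:
every arrow in the marking of a tile is the longest side of a copy of the
tile obtained by repeated cutting. The self-similarity of A2 tilings follows
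from the same observation.
\end{abstract}

\section{Introduction}

Let $\psi$ be the positive root of $\psi^4+\psi^2=1$. The hexagon in
Fig.~\ref{bee}, named the \emph{Golden Bee} by Scherer~\cite{Sch}, is made of
two copies of itself, scaled by $\psi$ and $\psi^2$. Repeated cutting produces
tilings by hexagons of two sizes, called \emph{supertiles}. Increasing chains
of supertiles produce \emph{infinite supertiles}.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=4.2,>=stealth]
\draw[->,thick] (0,1)--(0,0) node[midway,left]{$0$};
\draw[->,thick] (0,0)--(.786,0) node[midway,below]{$1$};
\draw[->,thick] (.786,0)--(.786,.618) node[midway,right]{$2$};
\draw[->,thick] (0,1)--(.486,1) node[midway,above]{$3$};
\draw[->,thick] (.486,1)--(.486,.618) node[midway,right]{$4$};
\draw[->,thick] (.486,.618)--(.786,.618) node[midway,above]{$5$};
\node[below left] at (0,0) {$A$};
\node[below right] at (.786,0) {$B$};
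\node[above right] at (.786,.618) {$C$};
\node[below left] at (.486,.618) {$D$};
\node[above right] at (.486,1) {$E$};
\node[above left] at (0,1) {$F$};
\begin{scope}[shift={(1.4,0)}]
\draw[thick] (0,0)--(.786,0)--(.786,.618)--(.486,.618)--(.486,1)--(0,1)--cycle;
\draw (0,.382)--(.3,.382)--(.3,.618)--(.486,.618);
\node[below left] at (0,0) {$A$};
\node[below right] at (.786,0) {$B$};
\node[above right] at (.786,.618) {$C$};
\node[above right] at (.486,.618) {$D$};
\node[above right] at (.486,1) {$E$};
\node[above left] at (0,1) {$F$};
\node[left] at (0,.382) {$P$};
\node[right] at (.3,.382) {$Q$};
\node[left] at (.3,.618) {$R$};
\node at (.42,.17) {\small son};
\node at (.243,.83) {\small daughter};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{\small On the left: the directed sides of a Golden Bee; side $i$ has
length $\psi^i$. On the right: the cut.}\label{bee}
\end{figure}

Ammann's A2 tiles are these two hexagons with arrows drawn along their
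sides~\cite{GS,AGS}. A tiling in which the arrows of neighbors match is an
\emph{A2 tiling}. It is classical that the tiles of an A2 tiling of the plane
can be grouped, in just one way, into larger tiles that again form an A2
tiling~\cite{GS,AGS}. Thus the tiling breaks up into infinite supertiles.
There may be several of them, and the grouping does not tell us how they are
related.

Durand, Shen and Vereshchagin~\cite[Theorem~3]{DSV} settled this question.
There are one, two or four infinite supertiles. They fill the plane,
half-planes or quadrants, respectively, and are obtained from each other by
reflections. The same theorem describes the A2 tilings of all other convex
sets. The proof in~\cite{DSV}, the only earlier one we know of, encodes infinite
supertiles by binary sequences, determines which sequences give congruent
tilings, and uses a finite automaton to find the tiled region. It then
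reconstructs a tiling of a half-plane from the word formed by the arrows on its
border, by a parity argument and a case analysis of that word.

We prove the whole theorem without sequences, automata or border words. The
new ingredient is Lemma~\ref{backs}: each arrow of a tile is the longest side
of one of the hexagons obtained by cutting that tile. So whenever two tiles
share an arrow, they contain two hexagons that are mirror images of each
other. Following a single contact through all levels of the hierarchy, we see
that adjacent infinite supertiles are mirror images. The classification then
reduces to reflecting a half-plane or a quadrant in its sides.

Several ingredients come from earlier work. Directed sides and rules for
subdividing them occur in the markings of Gr\"unbaum and
Shephard~\cite{GS} and Akiyama~\cite{A}. Our splitting of arrows is the
substitution on colored segments from~\cite{DSV}, applied at every scale. The
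idea of studying a border at ever higher levels, the argument for
Lemma~\ref{shape} and the outline of the Appendix are also taken
from~\cite{DSV}. Barnsley, Barnsley and Vince~\cite{BBV} observed that certain
edges inside finite supertiles separate mirror-image tiles; for borders of
infinite supertiles they rely on~\cite{DSV}. Our coordinates are those
of~\cite{BV}. No result of these papers is assumed below.

Section~\ref{defs} contains the definitions, Section~\ref{results} the
statements and Section~\ref{proofs} the proofs. The classical grouping
property is proved in the Appendix.

\section{Definitions}\label{defs}

\begin{definition}
A \emph{bee} is a closed polygon similar to the hexagon with vertices
$$
A=(0,0),\ \ B=(\psi,0),\ \ C=(\psi,\psi^2),\ \ D=(\psi^3,\psi^2),\ \
E=(\psi^3,1),\ \ F=(0,1).
$$
We use the same names for the corresponding vertices of any bee. The sides are
directed and numbered as in Fig.~\ref{bee}. Side~$0$, directed from $F$ to
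$A$, is the \emph{back}, and its length is the \emph{size} of the bee.

Let $P=(0,\psi^4)$, $Q=(\psi^5,\psi^4)$, $R=(\psi^5,\psi^2)$. The path $PQRD$
cuts the bee into two \emph{children}: the \emph{son} $BCRQPA$ and the
\emph{daughter} $FEDRQP$. They are the images of $ABCDEF$, vertex by vertex,
under the maps
$$
(x,y)\mapsto(\psi-\psi y,\ \psi x)\qquad\text{and}\qquad
(x,y)\mapsto(\psi^2x,\ 1-\psi^2y).
$$
The \emph{descendants} of a bee are the bee itself, its children, their
children, and so on.
\end{definition}

A bee has no nontrivial symmetry. Hence it is the son of exactly one bee and
the daughter of exactly one bee. Also, a given directed segment is side $i$ of
exactly two bees, which are mirror images in its line. If two descendants of a
bee have a common interior point, one of them is a descendant of the other.

Writing $UV$ for the segment directed from $U$ to $V$, we read off the sides
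of the children:
\begin{equation}\label{sides}
\begin{array}{l|cccccc}
\text{side}&0&1&2&3&4&5\\ \hline
\text{parent}  &FA&AB&BC&FE&ED&DC\\
\text{son}     &AB&BC&CR&AP&PQ&QR\\
\text{daughter}&PF&FE&ED&PQ&QR&RD
\end{array}
\end{equation}

\begin{definition}
Let $d>0$. Bees of sizes $d$ and $\psi d$ are \emph{large} and \emph{small}
\emph{$d$-tiles}. A \emph{$d$-tiling} $T$ is a non-empty set of $d$-tiles with
disjoint interiors. It \emph{tiles} their union $[T]$. Cutting every large
tile of $T$ into its children gives a $\psi d$-tiling $\sigma T$.
\end{definition}

A bounded set meets only finitely many tiles of a $d$-tiling. In particular,
$[T]$ is closed.

\begin{definition}
Let $H$ be a bee of size $d\psi^{-n}$, where $n\ge-1$ is an integer. The
\emph{supertile} $S_d(H)$ is the $d$-tiling obtained from $H$ by repeatedly
cutting all bees of size greater than $d$. An \emph{infinite supertile} is the
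union of a chain $S_d(H_0)\subset S_d(H_1)\subset\dots$ in which each $H_i$ is
a child of $H_{i+1}$.
\end{definition}

\begin{definition}
To \emph{split} a directed segment $UV$, take the point $Z$ on it with
$|UZ|=\psi^2|UV|$, and replace $UV$ by the \emph{long piece} $ZU$ and the
\emph{short piece} $VZ$. The \emph{arrows} of a $d$-tile are obtained from its
sides by repeatedly splitting all segments longer than $\psi^3d$. An arrow of
length $\psi^id$ has \emph{label}~$i$.
\end{definition}

For example, the pieces of $FA$ are $PF$ and $AP$, and the pieces of $CR$ are
$DC$ and $RD$. The definition produces the marking used in~\cite{DSV}, shown
here with each side read from its first vertex to its second:
\begin{equation}\label{marks}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|cccccc}
&FA&AB&BC&FE&ED&DC\\ \hline
\text{large tile}&\ra6\,\ra4\,\la4&\la3\,\la5&\la4\,\la6&\ra3&\ra4&\ra5\\
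\text{small tile}&\la3\,\la5&\la4\,\la6&\ra3&\ra4&\ra5&\ra6
\end{array}
\end{equation}

\begin{definition}
Two segments \emph{overlap} if their intersection has positive length. Two
tiles are \emph{adjacent} if they have overlapping sides. A tiling is an
\emph{A2 tiling} if it obeys the \emph{Arrow rule}: overlapping arrows of
different tiles coincide as directed segments.
\end{definition}

\section{Results}\label{results}

We begin with the grouping property.

\begin{proposition}[\cite{GS,AGS}]\label{compose}
(a) If $T$ is an A2 tiling, so is $\sigma T$. Hence finite and infinite
supertiles are A2 tilings.

(b) An A2 tiling of a convex set equals $\sigma T$ for exactly one tiling $T$,
and this $T$ is an A2 tiling.
\end{proposition}

\subsection{Adjacent supertiles}

Let $T$ be an A2 $d$-tiling of a convex set. By Proposition~\ref{compose},
$\sigma^{-n}T$ is a well-defined A2 $d\psi^{-n}$-tiling for every $n\ge0$. For
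$G\in T$, let $G_n$ be the tile of $\sigma^{-n}T$ that includes $G$. Then $G_n$
is either $G_{n+1}$ or a child of $G_{n+1}$, and the size of $G_n$ tends to
infinity. So
$$
S(G)=\bigcup_{n\ge0}S_d(G_n)\subset T
$$
is an infinite supertile. If $K\in S(G)$, then $K_n=G_n$ for all large $n$,
and hence $S(K)=S(G)$. Thus the sets $S(G)$ partition $T$. We call them the
\emph{components} of $T$.

\begin{theorem}\label{mirror}
Let $T$ be an A2 tiling of a convex set. If two tiles from different
components of $T$ share a segment, then these components are mirror images in
the line of that segment.
\end{theorem}

\subsection{The structure theorem and self-similarity}

A line \emph{divides} a tiling if every tile lies on one side of it and there
are tiles on both sides. Our main goal is the following theorem.

\begin{theorem}[{\cite[Theorem 3]{DSV}}]\label{main}
Let $T$ be an A2 tiling of a convex set. Then $[T]$ is the plane, a half-plane
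or a quadrant.

(a) If $[T]$ is the plane, then either $T$ is an infinite supertile, or a line
divides $T$ into two A2 tilings of half-planes.

(b) If $[T]$ is a half-plane, then either $T$ is an infinite supertile, or a
line divides $T$ into two A2 tilings of quadrants.

In both (a) and (b) the alternatives exclude each other, and the two parts cut
off by any dividing line are mirror images in that line.

(c) If $[T]$ is a quadrant, then $T$ is an infinite supertile. For each $d$
there are exactly three A2 $d$-tilings of a quadrant, up to congruence.
\end{theorem}

The method also gives the second result of~\cite{DSV}, that A2 tilings are
self-similar.

\begin{theorem}[{\cite[Theorem 4]{DSV}}]\label{legal}
Every finite subset of an A2 tiling of a convex set is contained in a finite
supertile.
\end{theorem}

\section{Proofs of theorems}\label{proofs}

The arguments depend on each other as follows:
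\begin{quote}
Proposition~\ref{compose} and Lemma~\ref{backs} $\Rightarrow$
Theorem~\ref{mirror}.\\
Proposition~\ref{compose}, Theorem~\ref{mirror} and Lemma~\ref{shape}
$\Rightarrow$ Theorem~\ref{main}.\\
Lemma~\ref{backs} and the proofs of both theorems $\Rightarrow$
Theorem~\ref{legal}.
\end{quote}

\subsection{The proof of Theorem~\ref{mirror}}

\begin{lemma}\label{backs}
Every side of a bee $H$, and every segment obtained from a side by repeated
splitting, is the back of a descendant of $H$, with the same direction.
\end{lemma}

\begin{proof}
Use table~\eqref{sides}. Side~1 of any bee is the back of its son. Sides 2
and~3 are sides~1 of its children, and side~4 is side~2 of its daughter. So
sides $0,\dots,4$ of any bee are backs of its descendants.

The pieces of a back are side~0 of the daughter and side~3 of the son. Hence
the set of backs of descendants of $H$ is closed under splitting. Finally,
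side~5 is a piece of side~2 of the son.
\end{proof}

Now let $G,K\in T$ lie in different components and share a segment $e$ of a
line~$l$. Fix $n\ge7$. The tiles $G_n$ and $K_n$ are different, so $e$ lies on
the boundary of both. Take an arrow $a$ of $G_n$ that overlaps $e$. By the
Arrow rule for $\sigma^{-n}T$, it is also an arrow of $K_n$.

By Lemma~\ref{backs}, $a$ is the back of a descendant $G'$ of $G_n$ and of a
descendant $K'$ of $K_n$. These are different bees with the same directed
back, so they are mirror images in~$l$. Their size is
$|a|\ge d\psi^{6-n}>d$.

Both $G$ and $G'$ lie in $G_n$ and adjoin the part $a\cap e$ of its boundary.
Therefore they have common interior points. Both are descendants of $G_n$, and
$G'$ is the larger, so $G$ is a descendant of $G'$. In other words, $G'$ is
one of $G_0,\dots,G_n$. Likewise, $K'$ is one of $K_0,\dots,K_n$.

As $n\to\infty$, the size of $G'$ and $K'$ tends to infinity. Hence $S(G)$ is
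the union of the supertiles $S_d(G')$, and $S(K)$ is the union of their mirror
images $S_d(K')$. \qed

\subsection{The proof of Theorem~\ref{main}}

\begin{lemma}\label{shape}
An infinite supertile tiles the plane, a half-plane or a quadrant.
\end{lemma}

\begin{proof}
The bounding rectangles of the son and the daughter are
$[0,\psi]\times[0,\psi^2]$ and $[0,\psi^3]\times[\psi^4,1]$. Both lie in the
parent. So the tiled set $\bigcup_i H_i$ is the union of the bounding
rectangles of the $H_i$. These rectangles are nested and have parallel sides,
and their widths and heights tend to infinity. Their union is thus a product
of two unbounded intervals. It is closed, being the set tiled by a $d$-tiling.
\end{proof}

\subsubsection{The tiled set and the proof of Theorem~\ref{main}(a,b)}

Any two tiles of $T$ are connected by a chain of adjacent tiles. Indeed, join
interior points of the two tiles by a segment that avoids the countably many
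vertices of tiles. By convexity it stays in $[T]$, and the tiles it passes
through form such a chain.

Let $S$ be a component of $T$. By Lemma~\ref{shape}, the boundary of $[S]$ lies
on no lines, one line or two perpendicular lines; call them the \emph{axes}.
Reflections in the axes generate a group of order 1, 2 or~4. The images of
$[S]$ under this group cover the plane, have disjoint interiors, and are
bounded by the same axes.

If a component is an image of $S$, then by Theorem~\ref{mirror} so is every
adjacent component. Hence all components are images of $S$. A convex union of
coordinate quadrants consists of one, two adjacent, or all four of them. So
only the following cases remain:
\begin{itemize}
\item $T=S$, and $[T]$ is the plane, a half-plane or a quadrant;
\item $T$ consists of $S$ and its mirror image in an axis, and $[T]$ is the
plane (two half-planes) or a half-plane (two quadrants);
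\item $T$ consists of the four images of $S$, and $[T]$ is the plane (four
quadrants).
\end{itemize}
This proves the claim about $[T]$, the alternatives in (a) and (b), and the
first sentence of~(c). It also shows that $T$ is symmetric in every axis that
divides it.

To finish (a) and (b), it suffices to show that no line divides an infinite
supertile. Then the alternatives are exclusive, and a line dividing $T$ must
run between components and so be an axis. Suppose a line divides an infinite
supertile. Then it divides one of the finite supertiles $S_d(H_i)$. It runs
along sides of tiles, so it is parallel to a side of $H_i$. Any such line
through the interior of a bee cuts off a rectangle on at least one side. We
obtain an A2 tiling of a rectangle, contrary to the claim about $[T]$.

\subsubsection{The proof of Theorem~\ref{main}(c)}

Let $T$ tile a quadrant with apex $O$, and let $G$ be the tile containing $O$.
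We know that $T=S(G)$. Let $H_0,H_1,\dots$ be the sequence $G_0,G_1,\dots$ with
repetitions removed. Each $H_i$ has a convex vertex at $O$.

Each convex vertex of a bee lies in exactly one child, where it has the
following name:
$$
\begin{array}{l|ccccc}
\text{name in the parent}&A&F&B&C&E\\ \hline
\text{child}&\text{son}&\text{daughter}&\text{son}&\text{son}&\text{daughter}\\
\text{name in the child}&F&A&A&B&B
\end{array}
$$
After two steps down, only the names $A$ and $F$ remain. Since $H_i$ is a
grandchild of $H_{i+2}$, the point $O$ is named $A$ or $F$ in every $H_i$. The
first two columns now give the rule
\begin{equation}\label{rule}
\begin{array}{l}
\text{if $O$ is $F$ in $H_i$, then $H_i$ is the son of $H_{i+1}$, and $O$ is $A$ in $H_{i+1}$;}\\
\text{if $O$ is $A$ in $H_i$, then $H_i$ is the daughter of $H_{i+1}$, and $O$ is $F$ in $H_{i+1}$.}
\end{array}
\end{equation}
Thus $G$ and $O$ determine all $H_i$, and hence $T$. A small tile of $T$ is a
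daughter, so there are at most three possibilities:
$$
G\text{ is large and }O=A;\qquad G\text{ is large and }O=F;\qquad
G\text{ is small and }O=A.
$$
Each determines $T$ up to congruence. Different possibilities give
non-congruent tilings, because a congruence takes apex to apex.

Conversely, start from any of the three and define $H_i$ by~\eqref{rule}. The
supertiles $S_d(H_i)$ form a chain, and their union is an A2 tiling by
Proposition~\ref{compose}(a). A bee lies in the quadrant spanned by its angle
at $A$, and also in the one spanned by its angle at $F$. So all $H_i$ lie in
one quadrant with apex $O$. By Lemma~\ref{shape} they fill it. \qed

\subsection{The proof of Theorem~\ref{legal}}

Let $W$ be a finite subset of an A2 $d$-tiling $T$ of a convex set. If $T$ has
one component, the claim is immediate. Call four bees a \emph{cross} if they
arise from one bee by reflections in its two sides through $F$.

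If $T$ has two components, the proof of Theorem~\ref{mirror} puts $W$ in the
supertiles of two arbitrarily large bees with a common back. These form half
of a cross. If $T$ has four components, rule~\eqref{rule} puts $W$ in the
supertiles of an arbitrarily large cross. All crosses are similar, so it
suffices to find a cross among the descendants of a bee.

In any bee $H$, the segment $PQ$ is a side of both children. By
Lemma~\ref{backs} it is the common back of two descendants $H',H''$. They are
mirror images in the line $PQ$, which is perpendicular to the back of $H$. Both
have their vertex $F$ at the point $P$ of that back. Apply the same
construction to $H'$ and to $H''$. The two resulting pairs are mirror images in
the common back of $H'$ and $H''$, so together they form a cross. \qed

\appendix
\section{Appendix: the proof of Proposition~\ref{compose}}

Let $H$ be a $d$-tile. The tiles of $\sigma\{H\}$ are marked by splitting all
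segments longer than $\psi^4d$. Suppose $H$ is large. By~\eqref{sides}, the
sides of its children are sides $1,\dots,4$ of $H$, the two pieces of its back,
the segments $PQ$, $QR$, $RD$, and the segment $CR$, which splits into $DC$ and
$RD$. This gives the following fact, which for small $H$ is immediate.
\begin{quote}
$(*)$ The arrows of $\sigma\{H\}$ on the boundary of $H$ are obtained from the
arrows of $H$ by splitting once those with label~3. If $H$ is large, the
remaining arrows are $PQ$, $QR$ and $RD$, each shared by both children.
\end{quote}

(a) By $(*)$, arrows match along the new cuts. Arrows that coincided in $T$
are either both kept or both split in the same way. So $\sigma T$ is an A2
tiling. A single tile obeys the Arrow rule, hence so do supertiles and unions
of chains of supertiles.

\medskip
(b) Let $T'$ be an A2 $\psi d$-tiling of a convex set $X$, and let $K$ be a
small tile of $T'$. By convexity, the reflex vertex $D$ of $K$ is interior to
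$X$. So the notch there is filled by a right angle of another tile $L$. By the
Arrow rule, an arrow of $L$ with label~5 enters this vertex and an arrow with
label~6 leaves it.

According to~\eqref{marks}, arrows with label~6 leave only three convex
vertices: $F$ and $C$ of a large tile, and $B$ of a small tile. At the first
and the last of these, the other arrow has label~3. Therefore $L$ is large and
its side~5 is side~4 of $K$. This determines $L$, and by~\eqref{sides} it is
the son of the bee whose daughter is $K$.

A bee is the son of only one bee, so different tiles $K$ give different tiles
$L$. Merge all these pairs and keep the remaining tiles. The result is a
$d$-tiling $T$ with $\sigma T=T'$. It is unique, since any such $T$ must contain
the bee whose daughter is $K$ for every small $K\in T'$.

It remains to check the Arrow rule for $T$. Let $a$ and $b$ be overlapping
arrows of different tiles of $T$. If neither has label~3, then by $(*)$ both
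are arrows of $T'$, and so $a=b$.

Suppose that $a$ has label~3. It passes through an interior point of $X$, so
by convexity all its points, except possibly the ends, are interior to $X$.
Hence the short piece of $a$ is overlapped by an arrow $c$ of another tile of
$T$. This piece is an arrow of $T'$ of length $\psi^7d$. By the Arrow rule for
$T'$, it also arises from $c$ as in $(*)$. Arrows of $T$ have length at least
$\psi^6d$, so it must be the short piece of $c$. A directed segment is
determined by its short piece, and thus $c=a$. The tile of $c$ therefore
adjoins all of $a$, so it is the tile of $b$, and $b=c=a$. \qed

\end{document}
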